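\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{empt}[prop]{}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{ntn}[prop]{Notation}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ex}[prop]{Example}
\numberwithin{equation}{prop}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tH}{\widetilde{\mathcal{H}}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Log}{\operatorname{Log}}

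\begin{document}

\title{Unipotence and relative primitives on $p$-adic analytic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Berkovich has endowed every smooth $p$-adic analytic space with a sheaf $\cS$ of iterated integrals in which closed one-forms have local primitives. He asked whether the same holds for closed relative one-forms along a smooth morphism $Y\to X$. We show that the answer is negative whenever the base and the fibres have positive dimension, and we determine exactly where the property holds. Let $y\in Y$ lie above $x\in X$, and let $s(x)$, $s(y)$ be their residual transcendence degrees over $\bF_p$. Then relative primitives exist at $y$ if and only if $s(x)=0$ or $s(y)=s(x)$. At the other points the obstruction is the period of a Tate curve, and it persists in every functorial enlargement of $\cS$ with the same constants.

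We also characterise the analytic relative forms which have a primitive, by the unipotence of the Gauss--Manin connection that they generate. Finally, we prove that the cohomology of the absolute de Rham complex of $\cS$ at $y$ depends only on $s(y)$ and vanishes in degrees greater than $s(y)$.
\end{abstract}

\tableofcontents

\bigskip

Let $k$ be a closed subfield of $\bC_p$ and let $X$ be a smooth $k$-analytic space. A closed analytic one-form on $X$ need not be locally exact. Extending the theories of Coleman and of Coleman and de Shalit (see \cite{Col85,CdS88}, and \cite{Bes02} for the approach by unipotent isocrystals), Berkovich constructed in \cite{Ber07} an \'etale sheaf $\cS_X\supset\cO_X$ of iterated integrals. It is functorial in $X$, its horizontal sections are the constants, and every closed one-form with coefficients in $\cS_X$ has local primitives in $\cS_X$ (see \ref{berk}).

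Among the questions raised in the introduction of \cite{Ber07} are the following two. Is the de Rham complex of $\cS_X$ exact in all positive degrees? Given a smooth morphism $\varphi\colon Y\to X$, does $\cS_Y$ contain local primitives of the closed \emph{relative} one-forms? Berkovich expected positive answers, and pointed out that the second statement would imply the first one together with its relative version. Since then, Liu has constructed a weight decomposition of the cohomology sheaves of the analytic de Rham complex (see \cite{Liu17}). The dependence of Coleman integrals on a parameter has been studied by Besser (see \cite{Bes12}) and, for curves with good reduction over a residue disc of the base, by Dogra (see \cite{Dog22}). As far as we know, the question on relative primitives has remained open.

In this paper we answer it completely. For a point $x$, let $s(x)$ be the transcendence degree over $\bF_p$ of the residue field of $\cH(x)$. For $y\in Y$ and $x=\varphi(y)$, we prove that all closed relative one-forms have primitives at $y$ if and only if
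\[
s(x)=0\qquad\text{or}\qquad s(y)=s(x)
\]
(see \ref{main}). Thus the property fails on a dense subset of $Y$ as soon as the base and the fibres have positive dimension (see \ref{dense}). The simplest counterexample is the form $du/(2z+u)$ for the map $(u,z)\mapsto z^2+uz-u^3$, at the Gauss point of the plane (see \ref{example}). The reason is that every neighbourhood of this point contains the whole skeleton of some fibres which are Tate curves, and the form has a nonzero period on them. Consequently the failure cannot be repaired by enlarging $\cS$ (see \ref{nogo}).

The existence of primitives in the two remaining cases rests on unipotence. We show that an analytic relative form has a primitive exactly when its class generates an ind-unipotent Gauss--Manin connection on the \'etale germ of the base (see \ref{criterion}). We establish this unipotence after a suitable finite covering, and pass to coefficients in $\cS$ by d\'evissage. The method also gives information in higher degrees. If $s(y)=s(x)$, the relative Poincar\'e lemma holds at $y$ in all degrees. The cohomology of the absolute complex at $y$ depends only on $s(y)$ and vanishes above degree $s(y)$ (see \ref{absolute}). We do not settle the first question of Berkovich, but we reduce it to the Gauss points of affine spaces, and we determine its relative version in terms of it (see \ref{alldeg}).

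\subsection*{Notation and conventions}

We fix a closed subfield $k$ of $\bC_p$ and denote by $k^a$ its algebraic closure in $\bC_p$. Analytic spaces, \'etale morphisms and smooth morphisms are those of \cite{Ber93}; in particular, smooth spaces have no boundary. We write $\bA^n$ and $\Gm$ for the analytic affine space and multiplicative group. The completed residue field of a point $x$ is $\cH(x)$, the residue field of $\cH(x)$ is $\tH(x)$, and $s(x):=\operatorname{trdeg}(\tH(x)/\bF_p)$.

The \emph{Gauss point above $x$} of $X\times\bA^r$ is given by $\sum a_\nu T^\nu\mapsto\max|a_\nu(x)|$. It is the only point above $x$ at which $|T_i|\le1$ for all $i$ and the residues of the $T_i$ are algebraically independent over $\tH(x)$.

Throughout, $\varphi\colon Y\to X$ is a smooth morphism of smooth $k$-analytic spaces, and $\bar y\colon\cM(\Lambda)\to Y$ is a geometric point, with $\Lambda$ complete and algebraically closed. We put $\bar x:=\varphi\circ\bar y$ and denote by $y$ and $x$ the underlying points. The relative dimension of $\varphi$ at $y$ is $n$, so that $0\le s(y)-s(x)\le n$. Sheaves are \'etale sheaves, and we set
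\[
R:=\cO_{X,\bar x},\qquad A:=\cO_{Y,\bar y}.
\]
The stalks of $\Omega^j_X$, $\Omega^j_Y$ and $\Omega^j_{Y/X}$ are denoted by $\Omega^j_R$, $\Omega^j_A$ and $\Omega^j_{A/R}$.

\section{Relative de Rham cohomology at a geometric point}

\subsection{\'Etale neighbourhoods}

\begin{ntn}
Let $L\subset\Lambda$ be the completion of the algebraic closure of $\cH(x)$. Let $V$ be a smooth $X$-space with a geometric point above $\bar x$, for instance an \'etale neighbourhood of $\bar y$. The geometric point defines marked points $v\in V$ and $v_L\in V_L:=V\times_X\cM(L)$. The field $\cH(v_L)$ is the closure of $\cH(v)L$ in $\Lambda$.

To \emph{localise $X$} means to replace $X$ by an \'etale neighbourhood $X'$ of $\bar x$, and $V$ by $V\times_XX'$. This changes neither $R$, nor $A$, nor $(V_L,v_L)$.
\end{ntn}

\begin{empt}[Standard facts]
\label{facts}
We use the following results freely (see \cite[\S3]{Ber93} and \cite[Chapter 5]{Duc18}).
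\begin{enumerate}
\item Smooth morphisms are open, and an \'etale morphism is finite locally on the source and the target. If $du_1,\dots,du_n$ form a basis of $\Omega^1_{Y/X}$ at $y$, then $(\varphi,u)\colon Y\to X\times\bA^n$ is \'etale at $y$. We call such functions $u_i$ \emph{relative coordinates}.
\item Finite \'etale coverings of the germ $(X,x)$ are equivalent to finite \'etale schemes over $\cH(x)$ (see \cite[Theorem 3.4.1]{Ber93}). In particular, an \'etale morphism is a local isomorphism at any point where it induces an isomorphism of completed residue fields. Since $\cO_{X,x}$ has dense image in $\cH(x)$, it also follows that $R$ has dense image in $L$.
\item A nonempty smooth space has a rigid point. An analytic function on a connected smooth space is zero if its Taylor series at one rigid point is zero.
\item For a finite \'etale morphism $\pi$ and an abelian sheaf $\mathcal F$ on its target, there is a trace $\pi_*\pi^*\mathcal F\to\mathcal F$. It is functorial in $\mathcal F$, and restricts on $\mathcal F$ to multiplication by the degree.
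\end{enumerate}
\end{empt}

\begin{lem}
\label{coord}
Let $r\le n$ and $\tilde u_1,\dots,\tilde u_r\in\tH(y)$. There are relative coordinates $u_1,\dots,u_n$ at $y$ such that, for $i\le r$, we have $|u_i(y)|\le1$ and $u_i(y)$ has residue $\tilde u_i$.
\end{lem}

\begin{proof}
Choose relative coordinates $w_1,\dots,w_n$ and lifts $f_i\in\cO_{Y,y}$ of the $\tilde u_i$. For $\varepsilon\in k$, put $u_i=f_i+\varepsilon w_i$ if $i\le r$ and $u_i=w_i$ if $i>r$. For small $\varepsilon$ the residues are the required ones. The Jacobian determinant of $u$ with respect to $w$ at $y$ is a monic polynomial in $\varepsilon$, so it is nonzero for all but finitely many $\varepsilon$.
\end{proof}

\begin{lem}
\label{section}
Let $V$ be an \'etale neighbourhood of $\bar y$. After localising $X$, the morphism $V\to X$ has a section whose image lies in the connected component of $v$.
\end{lem}

\begin{proof}
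We may shrink $V$, and so suppose given relative coordinates $u$ on $V$. The induced map $V_L\to\bA^n_L$ is open, and the image of $R^n$ is dense in $\bA^n_L$. Hence the connected component of $v_L$ contains an $L$-point $e$ such that $u(e)$ is the image of some $a\in R^n$. Localise $X$ so that $a$ defines a section of $X\times\bA^n$, and let $X'$ be the pullback of $V\to X\times\bA^n$ along this section. Then $X'$ is \'etale over $X$, and $e$ makes it an \'etale neighbourhood of $\bar x$. We replace it by the connected component of its marked point $x'$.

The projection $X'\to V$ gives a section $\sigma$ of $V\times_XX'\to X'$. The map $V_L\to V\times_XX'$ sends $e$ to $\sigma(x')$ and $v_L$ to the marked point. These two points therefore lie in the same connected component.
\end{proof}

\begin{lem}
\label{H0O}
The map $R\to A$ identifies $R$ with the kernel of $d\colon A\to\Omega^1_{A/R}$.
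\end{lem}

\begin{proof}
Injectivity follows from \ref{section}. Let $f$ be a function with zero relative differential on an \'etale neighbourhood $V$ carrying relative coordinates $u$. Take a section $\sigma$ as in \ref{section}, and put $g=f-\varphi^*\sigma^*f$. At a rigid point of $\sigma(X)$, expand $g$ in coordinates of $X$ and in the variables $u_i-\varphi^*\sigma^*u_i$. The series does not depend on the latter variables, and it vanishes when they are set to zero. So it is zero, and $g$ vanishes on the connected component of $v$.
\end{proof}

\begin{lem}
\label{descent}
Let $g\colon V\to W$ be an \'etale morphism of smooth $X$-spaces, compatible with given geometric points above $\bar x$. Suppose that $\cH(v_L)=\cH(w_L)$. Then, after localising $X$, the morphism $g$ is a local isomorphism at $v$.
\end{lem}

\begin{proof}
Let $F$ be the union of the fields $\cH(w)\cH(x')$, where $(X',x')$ runs through the \'etale neighbourhoods of $\bar x$. Its completion is $\cH(w_L)$. Since $F$ is algebraic over a complete field and has characteristic zero, Krasner's lemma shows that it is algebraically closed in its completion. Now $\cH(v)$ is finite over $\cH(w)$ and is contained in $\cH(w_L)$. Hence $\cH(v)\cH(x')=\cH(w)\cH(x')$ for some $X'$. These are the completed residue fields of the marked points of $V\times_XX'$ and $W\times_XX'$, and we conclude by \ref{facts}.2.
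\end{proof}

\subsection{Ind-unipotent connections}

\begin{empt}[The Gauss--Manin connection]
\label{GM}
An \emph{$R$-connection} is an $R$-module $N$, not necessarily of finite type, with an integrable connection $N\to N\otimes_R\Omega^1_R$. We write $H^j(R,N)$ for its de Rham cohomology. For an $A$-connection $M$, we write $H^j(A/R,M)$ for the cohomology of $M\otimes_A\Omega^\bullet_{A/R}$, and we omit $M$ when $M=A$.

Choose coordinates $t$ on $X$ and relative coordinates $u$ on $Y$. The de Rham complex of $M$ is then the total complex of a double complex, with differentials $d_t$ and $d_u$. The operators $\partial/\partial t_i$ make $H^j(A/R,M)$ an $R$-connection, functorially in $M$. This is the Gauss--Manin connection of Katz and Oda (see \cite{KO68}), and it does not depend on the coordinates. The double complex gives a spectral sequence
\begin{equation}
\label{leray}
E_2^{a,b}=H^a\bigl(R,H^b(A/R,M)\bigr)\Longrightarrow H^{a+b}(A,M).
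\end{equation}
In particular, the relative class of a closed absolute form is horizontal.
\end{empt}

\begin{dfn}
An $R$-connection is \emph{ind-unipotent} if each of its nonzero subquotients contains a nonzero horizontal element.
\end{dfn}

\begin{lem}
\label{serre}
\begin{enumerate}
\item The trivial connection $R$ is simple. A connection generated by horizontal elements is a direct sum of copies of $R$.
\item Ind-unipotent connections are stable under subquotients, extensions and filtered colimits. They include the connections generated by horizontal elements.
\end{enumerate}
\end{lem}

\begin{proof}
1) Let $f\in R$ be nonzero. It is defined on a connected strictly affinoid neighbourhood $U$ of the marked point in some \'etale neighbourhood, and we may suppose that $U$ carries coordinates. The Taylor series of $f$ is nonzero at every rigid point of $U$. So $f$ and its successive derivatives generate the unit ideal of $\cO(U)$, and $R$ is simple. A connection generated by horizontal elements is therefore a sum of simple subobjects isomorphic to $R$, hence a direct sum of such.

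2) Stability under subquotients is clear. Let $N'\subset N$ be such that $N'$ and $N/N'$ are ind-unipotent, and let $N_1/N_2$ be a nonzero subquotient of $N$. If the image of $N_1\cap N'$ in $N_1/N_2$ is nonzero, it contains a nonzero horizontal element. Otherwise $N_1/N_2$ is a subquotient of $N/N'$. If $N$ is a filtered colimit of ind-unipotent connections, we take for $N'$ the image of one of them, large enough for the first case to occur. The last assertion now follows from 1).
\end{proof}

Thus a connection of finite length is ind-unipotent exactly when it is a successive extension of trivial connections. Since $R$ is an \'etale stalk, this is a condition of potential unipotence on the germ $(X,x)$.

\begin{lem}[D\'evissage]
\label{devissage}
Let $M$ be an $A$-connection with an exhaustive filtration $0=M^{-1}\subset M^0\subset M^1\subset\cdots$ by subconnections, such that each $M^i/M^{i-1}$ is generated by horizontal elements. If $H^j(A/R)$ is ind-unipotent, then so is $H^j(A/R,M)$.
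\end{lem}

\begin{proof}
By \ref{serre}.1 applied to $A$, the connection $H^j(A/R,M^i/M^{i-1})$ is a direct sum of copies of $H^j(A/R)$. We conclude by induction on $i$ and passage to the colimit, using \ref{serre}.2 and the exact sequences
\[
H^j(A/R,M^{i-1})\to H^j(A/R,M^i)\to H^j(A/R,M^i/M^{i-1}).\qedhere
\]
\end{proof}

\subsection{Iterated integrals and a criterion for the existence of primitives}

\begin{empt}[Berkovich's sheaf]
\label{berk}
Fix a nonzero commutative filtered $k$-algebra $K=\bigcup_{i\ge0}K^i$ and an element $\lambda\in K^1$. The main examples are $K=k$ and the polynomial ring $K=k[\lambda]$. Let $\Log\colon(k^a)^\times\to k^a\otimes_kK$ be the homomorphism which extends the $p$-adic logarithm and sends $p$ to $\lambda$. Put $\fc_X:=\ker(d\colon\cO_X\to\Omega^1_X)$.

By \cite[Theorem 1.6.1]{Ber07}, every smooth $k$-analytic space $X$ carries a sheaf $\cS_X=\bigcup_{i\ge0}\cS^i_X$ of filtered $\cO_X$-algebras with integrable connection, denoted there by $\cS^\lambda_X$. It is a subsheaf of the sheaf of naive (that is, locally) analytic functions with coefficients in $K$, and it has the following properties.
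\begin{enumerate}
\item[(a)] $\cS^0_X=\cO_X\otimes_kK^0$.
\item[(b)] The kernel of $d$ on $\cS^i_X$ is $\fc_X\otimes_kK^i$.
\item[(c)] Closed one-forms with coefficients in $\cS^i_X$ have local primitives in $\cS^{i+1}_X$.
\item[(d)] The $\cO_X$-module $\cS^{i+1}_X$ is generated by the local sections whose differential has coefficients in $\cS^i_X$.
\item[(e)] The function $\Log T$ belongs to $\cS^1(\Gm)$.
\item[(f)] Pullback along any morphism of smooth $k$-analytic spaces preserves $\cS^i$.
\end{enumerate}
By induction on $i$, these properties show that $\cS_{X'}$ is the restriction of $\cS_X$ when $X'$ is \'etale over $X$. We use nothing else about $\cS$.

We put $S_R:=\cS_{X,\bar x}$ and $S_A:=\cS_{Y,\bar y}$. By (a) and (d), Lemma \ref{devissage} applies to $M=S_A$ and to $M=S_A/A$. By (f) and \ref{section}, the maps $\varphi^*\colon S_R\otimes\Omega^j_R\to S_A\otimes\Omega^j_A$ are injective.
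\end{empt}

\begin{prop}
\label{H0S}
We have $H^0(A/R,S_A)=S_R$.
\end{prop}

\begin{proof}
By \ref{H0O} and \ref{devissage}, the connection $N=H^0(A/R,S_A)$ is ind-unipotent. If $N\ne S_R$, there is therefore an $f\in N\setminus S_R$ which is horizontal modulo $S_R$. Its absolute differential is $\varphi^*\gamma$ for some $\gamma\in S_R\otimes\Omega^1_R$. Since $\varphi^*$ is injective, $\gamma$ is closed, and by (c) we have $\gamma=dg$ with $g\in S_R$. By (b), $f-g$ lies in $\fc_{Y,\bar y}\otimes K$. By \ref{H0O}, this is $\fc_{X,\bar x}\otimes K$. Hence $f\in S_R$, a contradiction.
\end{proof}

\begin{prop}
\label{nohor}
The connection $H^1(A/R,S_A)$ has no nonzero horizontal element.
\end{prop}

\begin{proof}
We use coordinates $t,u$ as in \ref{GM}. Let $\omega=\sum\omega_l\,du_l$ be a closed relative form with coefficients in $S_A$ whose class is horizontal. There are $f_i\in S_A$ with $\partial\omega/\partial t_i=d_uf_i$. The absolute form $\omega'=\omega+\sum f_i\,dt_i$ then satisfies
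\[
d\omega'=\sum_{i<j}g_{ij}\,dt_i\wedge dt_j,\qquad g_{ij}\in S_A.
\]
As $d\omega'$ is closed, we have $d_ug_{ij}=0$, and so $g_{ij}\in S_R$ by \ref{H0S}.

After localising $X$, we thus have $d\omega'=\varphi^*\gamma$ on some \'etale neighbourhood $V$ of $\bar y$, where $\gamma$ is a two-form on $X$ with coefficients in $\cS_X$. By \ref{section} we may suppose that $V\to X$ has a section $\sigma$. Then $\gamma=d\sigma^*\omega'$, so $\omega'-\varphi^*\sigma^*\omega'$ is closed. By (c) it equals $dF$ for some $F\in S_A$. The relative differential of $F$ is $\omega$.
\end{proof}

\begin{thm}
\label{criterion}
\begin{enumerate}
\item The kernel of $H^1(A/R)\to H^1(A/R,S_A)$ is the largest ind-unipotent subconnection of $H^1(A/R)$. In other words, a closed form $\omega\in\Omega^1_{A/R}$ has a primitive in $S_A$ if and only if its class generates an ind-unipotent connection.
\item If $H^1(A/R)$ is ind-unipotent, then $H^1(A/R,S_A)=0$.
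\end{enumerate}
\end{thm}

\begin{proof}
The kernel in 1) is a quotient of $H^0(A/R,S_A/A)$, which is ind-unipotent by \ref{H0O} and \ref{devissage}. By \ref{nohor}, the only ind-unipotent subconnection of $H^1(A/R,S_A)$ is zero. Hence every ind-unipotent subconnection of $H^1(A/R)$ lies in the kernel. Under the hypothesis of 2), the connection $H^1(A/R,S_A)$ is itself ind-unipotent by \ref{devissage}, so it is zero.
\end{proof}

\section{Unipotence of the Gauss--Manin connection}

In this section we show that, in two situations, \'etale neighbourhoods of $\bar y$ become products after a finite covering of the base. In the absolute case, product decompositions of this kind are given in \cite[Proposition 2.3.1]{Ber07}.

\subsection{Morphisms without residual transcendence}

\begin{prop}
\label{curves}
Suppose that $n=1$ and $s(y)=s(x)$. Then the $R$-module $H^1(A/R)$ is generated by the classes $d\tau/\tau$ with $\tau\in A^\times$. In particular it is ind-unipotent.
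\end{prop}

\begin{proof}
Let $\omega$ be a relative one-form on an \'etale neighbourhood $V$ of $\bar y$. By hypothesis, the point $v_L$ of the smooth $L$-curve $V_L$ is not of type 2. It therefore has a neighbourhood isomorphic to an open disc or an open annulus (see \cite[\S3.6]{Ber93}). Let $\tau_0$ be a coordinate on this neighbourhood.

a) We first reduce to the case where $V$ is open in $X\times\bA^1$. Let $V_0$ be an affinoid neighbourhood of $v$ lying over an affinoid neighbourhood of $x$. Choose a rational domain $Q$ of $(V_0)_L$ which is a neighbourhood of $v_L$ and on which $\tau_0$ is defined. Choose a neighbourhood $D\subset Q$ of $v_L$ which $\tau_0$ identifies with a closed disc or annulus of $\bA^1_L$.

The image of $\cO(V_0)\otimes R$ is dense in $\cO((V_0)_L)$. So $\tau_0$ is a uniform limit on $Q$ of quotients $\tau=f/g$ of elements of this image, with $g$ invertible on $Q$. If $\|\tau-\tau_0\|_D$ is smaller than the radius of the disc, or than the inner radius of the annulus, then $\tau$ also identifies $D$ with that disc or annulus. After localising $X$, such a $\tau$ is a function near $v$. It is a relative coordinate, and $(\varphi,\tau)$ satisfies the hypothesis of \ref{descent}. We may thus suppose that $V$ is open in $X\times\bA^1$, with coordinate $\tau$.

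b) The point $v_L\in\bA^1_L$ is of type 1, 3 or 4. Hence $V_L$ contains a set of the form
\[
\{|\tau-a|\le r_2\}\qquad\text{or}\qquad\{r_1\le|\tau-a|\le r_2\},\qquad a\in L,\quad r_i\in p^{\bQ},
\]
whose defining inequalities are strict at $v_L$. Moving $a$ slightly, we may suppose that it comes from $R$. After localising $X$ and translating, we have $a=0$. Let $D_0\subset\bA^1_k$ be defined by the same inequalities. The fibre of $X\times D_0$ above $x$ lies in $V$. By compactness, $U\times D_0\subset V$ for some affinoid neighbourhood $U$ of $x$.

On $U\times D_0$ we can write $\omega=\sum_ma_m\tau^m\,d\tau$ with $a_m\in\cO(U)$. The series $\sum_{m\ne-1}a_m\tau^{m+1}/(m+1)$ converges wherever the inequalities defining $D_0$ are strict, hence near $v$. So the class of $\omega$ is zero in the case of a disc, and is that of $a_{-1}\,d\tau/\tau$ in the case of an annulus. Finally, $d\tau/\tau$ is a closed absolute form, so its class is horizontal.
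\end{proof}

\begin{thm}[Invariance]
\label{invariance}
Suppose that $\varphi$ is a composite $Y\to Z\to X$ of smooth morphisms. Let $\bar z$ be the image of $\bar y$, and put $B=\cO_{Z,\bar z}$ and $S_B=\cS_{Z,\bar z}$. If $s(y)=s(z)$, then pullback gives isomorphisms
\[
H^j(B/R,S_B)\xrightarrow{\ \sim\ }H^j(A/R,S_A)\qquad(j\ge0).
\]
\end{thm}

\begin{proof}
Near $y$, the morphism $Y\to Z$ is \'etale or is a composite of smooth morphisms of relative dimension one. The value of $s$ is the same at all the intermediate images of $y$. We may therefore suppose that $Y\to Z$ has relative dimension one. By \ref{H0S}, \ref{criterion}.2 and \ref{curves}, the map $S_B\to S_A\otimes_A\Omega^\bullet_{A/B}$ is a quasi-isomorphism.

Filter both sides of $S_B\otimes_B\Omega^\bullet_{B/R}\to S_A\otimes_A\Omega^\bullet_{A/R}$ by the degree in the forms coming from $Z$. On the graded pieces we get the above quasi-isomorphism, shifted and tensored with the free $B$-modules $\Omega^a_{B/R}$. The filtrations are finite, and the result follows.
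\end{proof}

\begin{ntn}
For $r\ge0$, we denote by $P^j_r$ the $j$th cohomology group of the stalk of $\cS\otimes\Omega^\bullet$ at a geometric point above the Gauss point of $\bA^r_k$. It is zero for $j>r$, and for $j=1$ by \ref{berk}(c).
\end{ntn}

\begin{cor}
\label{absolute}
\begin{enumerate}
\item We have $H^j(A/R,S_A)=0$ for $j>s(y)-s(x)$. In particular, if $s(y)=s(x)$, then $S_A\otimes\Omega^\bullet_{A/R}$ is a resolution of $S_R$.
\item We have $H^j(A,S_A)\cong P^j_{s(y)}$ for all $j$. In particular, whatever the dimension of $Y$, the de Rham complex of $\cS_Y$ is exact in positive degrees at every point with $s(y)\le1$.
\end{enumerate}
\end{cor}

\begin{proof}
Put $r=s(y)-s(x)$, and apply \ref{coord} to a transcendence basis of $\tH(y)$ over $\tH(x)$. Near $y$ we get a smooth morphism $Y\to Z=X\times\bA^r$ which sends $y$ to the Gauss point $z$ above $x$. We have $s(z)=s(y)$, so \ref{invariance} and \ref{H0S} give 1). The same construction with $X=\cM(k)$ gives 2).
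\end{proof}

\subsection{Bases with algebraic residue field}

\begin{prop}
\label{gauss}
Suppose that $s(x)=0$, that $Y=X\times\bA^n$, and that $y$ is the Gauss point above $x$. Then, for every $j$, the $R$-module $H^j(A/R)$ is generated by classes of closed absolute forms. In particular it is ind-unipotent.
\end{prop}

\begin{proof}
Let $\omega$ be a closed relative $j$-form on an \'etale neighbourhood $V$ of $\bar y$. The residue field of $L$ is $\overline\bF_p$.

a) \emph{We make the covering unramified.} Put $E=\cH(v_L)$. Its residue field $\widetilde E$ is finitely generated of transcendence degree $n$ over the perfect field $\overline\bF_p$. Choose a separating transcendence basis $\tilde T_1,\dots,\tilde T_n$. Choose a primitive element $\tilde\theta$ of $\widetilde E$ over $\overline\bF_p(\tilde T)$ which is integral over $\overline\bF_p[\tilde T]$. After localising $X$, all these elements lie in $\tH(v)$. By \ref{coord}, the $\tilde T_i$ lift to relative coordinates $T_i$ at $v$. From now on we regard $V$ as \'etale over $X\times\bA^n$ by means of these new coordinates. The image of $v$ is again the Gauss point above $x$, which we still denote by $y$.

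The field $E$ is finite over the completion $E_0$ of $L(T)$ for the Gauss norm. By the stability theorem of Grauert and Remmert, the degree of a finite extension of $E_0$ is the product of its ramification index and its residue degree (see \cite[5.3.2 and 3.6.2]{BGR84}). The group $|E_0^\times|=|L^\times|$ is divisible, so
\begin{equation}
\label{stable}
[E:E_0]=[\widetilde E:\overline\bF_p(\tilde T)].
\end{equation}

b) \emph{We make the covering constant.} The minimal polynomial of $\tilde\theta$ lifts to a monic polynomial $P\in k_0^\circ[T][\Theta]$, where $k_0\subset L$ is a finite unramified extension of $\bQ_p$ with ring of integers $k_0^\circ$. Its discriminant $h\in k_0^\circ[T]$ has nonzero reduction. After localising $X$ we can regard all our spaces as spaces over $kk_0$. This does not change the differential forms, so we suppose that $k_0\subset k$. Put
\[
\mathcal Z=\operatorname{Spec}k_0^\circ[T,1/h][\Theta]/(P).
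\]
This is a smooth affine $k_0^\circ$-scheme. Let $Z$ be the analytification of $\mathcal Z\otimes k$.

The reduction of $P$ is irreducible over $\overline\bF_p(\tilde T)$. Hence $Z$ has a single point $\zeta$ above the Gauss point of $\bA^n$, and $W=X\times Z$ has a single point $w$ above $y$. By Hensel's lemma, $\tilde\theta$ lifts to a root $\theta\in\cH(v)$ of $P$. By \ref{facts}.2, this root defines an \'etale morphism of germs $(V,v)\to(W,w)$. We have $\cH(w_L)=E_0(\theta)$, which equals $E$ by \eqref{stable}. By \ref{descent}, we may suppose that $V$ is an open neighbourhood of $w$ in $X\times Z$.

c) \emph{We find a product inside $V$.} At a point of $X\times Z$ above both $x$ and $\zeta$, the residues of the $T_i$ are algebraically independent over $\bF_p$. Since $s(x)=0$, they are also independent over $\tH(x)$. So $w$ is the only such point.

Take affinoid neighbourhoods $U_0$ of $x$ and $N_0$ of $\zeta$. The complement of $V$ in the affinoid $U_0\times N_0$ is compact, and its image in the topological product $|U_0|\times|N_0|$ does not contain $(x,\zeta)$. Therefore $V\supset U\times N$, for an affinoid neighbourhood $U$ of $x$ and an open neighbourhood $N$ of $\zeta$.

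Let $h_1$ run through the polynomials of $\bZ[T]$ which are nonzero modulo $p$. The compact subsets $\{|T_i|\le1,\ |hh_1|=1\}$ of $Z$ form a filtered family with intersection $\{\zeta\}$. So one of them lies in $N$, and we replace $h$ by the corresponding $hh_1$. For $\rho>1$ in $p^{\bQ}$, let $B_\rho$ be the $k_0$-affinoid algebra of the domain
\[
|T_i|\le\rho,\qquad|\Theta|\le\rho,\qquad|1/h|\le\rho
\]
of the analytification of $\mathcal Z\otimes k_0$. Let $Z_\rho\subset Z$ be the extension of this domain to $k$. Each $Z_\rho$ is a neighbourhood of $\zeta$, and by compactness $Z_\rho\subset N$ for $\rho$ close to $1$. For such $\rho$, the form $\omega$ defines a closed element of $\cO(U)\widehat\otimes_{k_0}\Omega^j_{B_\rho}$.

d) \emph{We integrate with parameters.} The complex $\varinjlim_{\rho\to1}\Omega^\bullet_{B_\rho}$ computes the Monsky--Washnitzer cohomology of the special fibre of $\mathcal Z$. This cohomology has finite dimension over $k_0$ (see \cite{Bth97} or \cite{Meb97}). Choose closed forms $\eta_1,\dots,\eta_m$ spanning it in degree $j$. Fix $\rho$ as in c), close enough to $1$ for them to be defined over $B_\rho$.

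Let $C$ be the Banach space of closed forms in $\Omega^j_{B_\rho}$. For $\rho'\in p^{\bQ}$ with $1<\rho'\le\rho$, consider the Banach space
\[
C_{\rho'}=\Bigl\{(\alpha,\beta,c)\in C\times\Omega^{j-1}_{B_{\rho'}}\times k_0^m\ :\ \alpha=d\beta+\sum_lc_l\eta_l\ \text{ in }\Omega^j_{B_{\rho'}}\Bigr\}.
\]
The images of the countably many projections $C_{\rho'}\to C$ cover $C$. By Baire's theorem one of these images is not meagre. By Banach's open mapping theorem, the corresponding projection is surjective and open. We fix this $\rho'$.

Since $k_0$ is discretely valued, the $k_0$-Banach space $\cO(U)$ has an orthonormal basis $(e_i)$ for an equivalent norm (see \cite[\S1]{Ser62}). Write $\omega=\sum_ie_i\otimes\alpha_i$. The $\alpha_i$ lie in $C$ and tend to zero, so they have lifts $(\alpha_i,\beta_i,(c_{il})_l)\in C_{\rho'}$ which tend to zero. On the neighbourhood $U\times Z_{\rho'}$ of $w$ we obtain the equality of relative forms
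\[
\omega=d\Bigl(\sum_ie_i\otimes\beta_i\Bigr)+\sum_l\Bigl(\sum_ic_{il}e_i\Bigr)\eta_l.
\]
The $\eta_l$ are pulled back from $Z_{\rho'}$, so they are closed as absolute forms.
\end{proof}

\begin{thm}
\label{szero}
Suppose that $s(x)=0$, with $\varphi$ and $y$ arbitrary.
\begin{enumerate}
\item We have $H^1(A/R,S_A)=0$.
\item We have $H^j(A/R,S_A)=0$ for all $j>0$ if and only if $P^j_{s(y)}=0$ for all $j>0$.
\end{enumerate}
\end{thm}

\begin{proof}
As in the proof of \ref{absolute}, we reduce by \ref{invariance} to the situation of \ref{gauss}. By \ref{devissage}, all the connections $H^j(A/R,S_A)$ are then ind-unipotent. So 1) follows from \ref{nohor}.

For 2), consider the spectral sequence \eqref{leray} with $M=S_A$. By \ref{absolute}.2, its abutment is $P^{a+b}_{s(y)}$. By \ref{H0S} and \ref{absolute}.2, we have $E_2^{a,0}=H^a(R,S_R)=0$ for $a>0$. If the relative cohomology vanishes in positive degrees, the abutment therefore does too. Otherwise, let $b>0$ be minimal with $H^b(A/R,S_A)\ne0$. By ind-unipotence, $E_2^{0,b}\ne0$. All the differentials leaving this term have zero target, so $P^b_{s(y)}\ne0$.
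\end{proof}

\section{Periods and the relative Poincar\'e lemma}

\subsection{Tate curves near a Gauss point}

\begin{ntn}
For a complete valued field $F$ and $0<r<1$, let $\Gamma_r(F)$ be the set of points $\xi\in\bA^1_F$ such that
\[
r^{\deg g}\,\|g\|\le|g(\xi)|\le\|g\|\qquad\text{for every nonzero }g\in F[u],
\]
where $\|g\|$ is the Gauss norm. This set is compact. For an extension $F'/F$, the projection maps $\Gamma_r(F')$ into $\Gamma_r(F)$.
\end{ntn}

\begin{lem}
\label{neigh}
Let $O\subset X\times\bA^1$ be an open neighbourhood of the Gauss point above $x$. There are an open neighbourhood $X_0$ of $x$ and a real number $r<1$ such that, for every $x'\in X_0$, the fibre of $O$ above $x'$ contains $\Gamma_r(\cH(x'))$.
\end{lem}

\begin{proof}
Let $U$ be an affinoid neighbourhood of $x$. For $g=\sum a_mu^m\in\cO(U)[u]$, the function $x'\mapsto\|g\|_{x'}=\max|a_m(x')|$ is continuous on $U$. By the definition of the topology of $U\times\bA^1$, there are $\varepsilon>0$ and finitely many such polynomials $g_i$ with the following property: $O$ contains every $\xi$ at which each $|g_i(\xi)|$ is within $\varepsilon$ of $\|g_i\|_x$. If $\xi\in\Gamma_r(\cH(x'))$, then $|g_i(\xi)|$ lies between $r^{\deg g_i}\|g_i\|_{x'}$ and $\|g_i\|_{x'}$. Both bounds tend to $\|g_i\|_x$ as $x'\to x$ and $r\to1$.
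\end{proof}

\begin{empt}[An elliptic family]
\label{family}
Consider the affine Weierstrass curve and its invariant differential
\begin{equation}
\label{weier}
C_t\colon\ z^2+uz=u^3+t,\qquad\omega_t=\frac{du}{2z+u}.
\end{equation}
Its invariants are $c_4=1$, $\Delta(t)=-t-432t^2$ and $j=1/\Delta(t)$.

Let $q\in\overline\bQ_p$ with $0<|q|<1$. The $j$-invariant of the Tate curve $\Gm/q^{\bZ}$ has absolute value $|q|^{-1}$. By Hensel's lemma there is an element $b=b(q)\in\overline\bQ_p$, with $|b|=|q|$, such that $C_b$ has this $j$-invariant.
\end{empt}

It is well known that the integral of $dw/w$ around the loop of a Tate curve is $\Log q$; this example is worked out for instance in \cite{KL22}. What we need in addition is the position of the loop.

\begin{lem}
\label{tate}
Suppose that $\Log q\ne0$, and let $r\le|q|^{1/2}$. Let $k'\subset k^a$ be a finite extension of $k$ containing $b=b(q)$. Let $O$ be an open subset of the $k'$-analytic curve $C_b$ which contains $u^{-1}(\Gamma_r(k'))$. Then $\omega_b$ has no primitive in $\cS(O)$.
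\end{lem}

\begin{proof}
We may enlarge $k'$. Over a finite extension of $\bQ_p$, the projective completion of $C_b$ is isomorphic to the Tate curve. Equation \eqref{weier} and Tate's equation are both integral with unit $c_4$, hence minimal. So their first coordinates are related by $u=\alpha^2u_{\mathrm{Tate}}+\beta$, with $|\alpha|=1$ and $|\beta|\le1$ (see \cite[VII.1.3]{Sil09}). Let $w$ be the coordinate of $\Gm$. On the annulus $|q|<|w|<1$, Tate's series (see \cite[V.3]{Sil94}) becomes
\[
u_{\mathrm{Tate}}=\sum_{m\ge1}\frac{m\,(w^m+q^mw^{-m}-2q^m)}{1-q^m}.
\]

For $\rho>0$, let $\nu_\rho\in\Gm$ be the point $\sum a_mw^m\mapsto\max|a_m|\rho^m$. Let $\beta'$ be the constant term of $u$ as a Laurent series in $w$, so that $|\beta'|\le1$. For $|q|<\rho<1$ and $c\in k^a$, after extending scalars, we get
\[
|(u-c)(\nu_\rho)|=\max\bigl(|\beta'-c|,\ \rho,\ |q|/\rho\bigr).
\]
This lies between $|q|^{1/2}\|u-c\|$ and $\|u-c\|$. Factoring polynomials into linear factors, we see that $u(\nu_\rho)\in\Gamma_r(k')$. By continuity and $q$-periodicity, this holds for all $\rho>0$.

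The inverse image of $O$ in $\Gm$ over $k'$ thus contains the line $\{\nu_\rho\}_{\rho>0}$. Let $G$ be its connected component containing this line. Then $G$ is open and is stable under $w\mapsto qw$. A primitive of $\omega_b$ in $\cS(O)$ would pull back to a $q$-invariant section $F\in\cS(G)$ with $dF=\mu\,dw/w$, for some nonzero $\mu\in k'$. By \ref{berk}(b) and (e), $F-\mu\Log w$ would be a section of $\fc\otimes K$.

The components of such a section in a $k$-basis of $K$ are analytic functions on $G$ with zero differential. Now $G$ contains an annulus around $\nu_\rho$ for $\rho\notin p^{\bQ}$. On this annulus each component is an element of $k'$, and by connectedness the same holds on $G$. So $F-\mu\Log w$ would be $q$-invariant. This gives $\mu\Log q=0$, a contradiction.
\end{proof}

\begin{thm}
\label{period}
Suppose that $0<s(x)<s(y)$. There is a closed form $\omega\in\Omega^1_{A/R}$ with the following property. For every sufficiently small \'etale neighbourhood $V$ of $\bar y$, there is a rigid point $a\in X$ such that the restriction of $\omega$ to the fibre $V_a$ has no primitive in $\cS(V_a)$. In particular, $\omega$ has no primitive in $S_A$.
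\end{thm}

\begin{proof}
a) We construct $\omega$. Apply \ref{coord} to $X\to\cM(k)$ and to $\varphi$, and shrink $X$ and $Y$. We get a smooth morphism $t\colon X\to\bA^1$ which sends $x$ to the Gauss point, and a smooth morphism $(\varphi,u)\colon Y\to X\times\bA^1$ which sends $y$ to the Gauss point $\gamma$ above $x$. We may suppose that $\Delta(t)$ is invertible on $X$.

Let $C\subset X\times\bA^2$ be the smooth $X$-curve \eqref{weier}, and let $\pi\colon C\to X\times\bA^1$ be the finite morphism given by $u$. Its discriminant $4u^3+u^2+4t$ does not vanish at $\gamma$, so $\pi$ is \'etale above $\gamma$. The polynomial $z^2+uz-u^3-\tilde t$ has no root $z$ in $\tH(x)[u]$, as one sees by comparing degrees. It is therefore irreducible over $\tH(x)(u)$, and $C$ has a single point $c$ above $\gamma$.

Replace $Y$ by an \'etale neighbourhood of $\bar y$ which is open in $Y\times_{X\times\bA^1}C$. We now have a smooth $X$-morphism $Y\to C$ sending $y$ to $c$. Let $\omega$ be the pullback of $\omega_t$. It is a closed relative form, because $C$ is a relative curve.

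b) Let $V$ be any \'etale neighbourhood of $\bar y$ over this new $Y$. By \ref{section} applied to $Y\to C$, there are an \'etale neighbourhood $V_1$ of $c$ and a $C$-morphism $V_1\to V$. Shrinking $V_1$, we may suppose that it is finite \'etale and surjective over an open neighbourhood $O$ of $c$. Since $\pi$ is closed and $\pi^{-1}(\gamma)=\{c\}$, we may also suppose that $O=\pi^{-1}(O_1)$ for an open neighbourhood $O_1$ of $\gamma$. Let $X_0$ and $r$ be given by \ref{neigh} for $O_1$.

The set $t(X_0)$ is an open neighbourhood of the Gauss point of $\bA^1$. It therefore contains an annulus $\{r'<|t|<1\}$. Choose $q\in\overline\bQ_p$ with
\[
\max(r',r^2)<|q|<1.
\]
Replacing $q$ by $(1+p^2)q$ if necessary, we have $\Log q\ne0$. The fibre of $X_0$ above the rigid point defined by $b=b(q)$ is nonempty and smooth, so it contains a rigid point $a$. Embed $k'=\cH(a)$ in $k^a$ in such a way that $t(a)=b$. Then $O_a$ is an open subset of the $k'$-curve $C_b$, and it contains $u^{-1}(\Gamma_r(k'))$.

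c) Suppose that $\omega$ has a primitive in $\cS(V_a)$. Pull it back to $(V_1)_a$, take its trace to $O_a$, and divide by the degree. By \ref{facts}.4 we obtain a primitive of $\omega_b$ in $\cS(O_a)$, which contradicts \ref{tate}.

Finally, a relative primitive in $S_A$ would be defined on some $V$. By \ref{berk}(f), it would restrict to a primitive in $\cS(V_a)$ for every rigid point $a$.
\end{proof}

\begin{ex}
\label{example}
Let $\varphi\colon\bA^2\to\bA^1$ be given by $\varphi(u,z)=z^2+uz-u^3$, and let $y$ be the Gauss point of $\bA^2$. The morphism $\varphi$ is smooth near $y$, and we have $s(x)=1$ and $s(y)=2$. Near $y$, the plane is the curve $C$ of the above proof. So, for every $p$, every $k$ and every branch of the logarithm, the relative form $du/(2z+u)$ has no primitive in $\cS$ on any open or \'etale neighbourhood of $y$.
\end{ex}

\begin{cor}
\label{nogo}
Suppose given, on every smooth $k$-analytic space $W$, a sheaf $\cT_W$ of $\cO_W$-modules with connection which contains $\cS_W$ and has the same horizontal sections. Suppose also given pullback maps for $\cT$ which commute with $d$ and extend those of $\cS$. If $0<s(x)<s(y)$, then the form $\omega$ of \ref{period} has no relative primitive in $\cT_{Y,\bar y}$.
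\end{cor}

\begin{proof}
Such a primitive would be defined on some $V$, and would restrict to a primitive $F\in\cT(V_a)$ on the fibre given by \ref{period}. By \ref{berk}(c), $F$ differs locally from a section of $\cS$ by a horizontal section. Hence $F\in\cS(V_a)$, which is impossible.
\end{proof}

\subsection{Where the relative Poincar\'e lemma holds}

\begin{thm}
\label{main}
Let $\varphi\colon Y\to X$ be a smooth morphism of smooth $k$-analytic spaces, let $y\in Y$, and put $x=\varphi(y)$. The following conditions are equivalent.
\begin{enumerate}
\item Every closed relative one-form at $\bar y$ with coefficients in $\cS_Y$ has a primitive in $\cS_{Y,\bar y}$.
\item Every closed analytic relative one-form at $\bar y$ has a primitive in $\cS_{Y,\bar y}$.
\item The Gauss--Manin connection $H^1(A/R)$ is ind-unipotent.
\item We have $s(x)=0$ or $s(y)=s(x)$.
\end{enumerate}
In all cases, a relative primitive is unique up to an element of $\cS_{X,\bar x}$.
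\end{thm}

\begin{proof}
The implication $1)\Rightarrow2)$ is trivial, and $2)\Leftrightarrow3)$ follows from \ref{criterion}.1. The implication $2)\Rightarrow4)$ is \ref{period}. The implication $4)\Rightarrow1)$ is \ref{szero}.1 if $s(x)=0$, and \ref{absolute}.1 if $s(y)=s(x)$. The last assertion is \ref{H0S}.
\end{proof}

\begin{cor}
\label{dense}
Suppose that $X$ and the fibres of $\varphi$ have positive dimension everywhere. Then the points at which the conditions of \ref{main} fail are dense in $Y$.
\end{cor}

\begin{proof}
A nonempty open subset of $Y$ contains a smaller one which is \'etale over $\bA^m\times\bA^n$, by means of coordinates on $X$ and relative coordinates, with $m,n>0$. Its image is open. So it contains the image of a closed polydisc with radius in $p^{\bQ}$, defined over a finite extension of $k$. A point $y$ above the maximal point of this polydisc satisfies $s(x)=m$ and $s(y)=m+n$.
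\end{proof}

\begin{thm}
\label{alldeg}
The complex $S_A\otimes\Omega^\bullet_{A/R}$ is a resolution of $S_R$ if and only if one of the following conditions holds:
\begin{enumerate}
\item $s(y)=s(x)$;
\item $s(x)=0$, and $P^j_{s(y)}=0$ for $2\le j\le s(y)$.
\end{enumerate}
\end{thm}

\begin{proof}
Degree zero is given by \ref{H0S}. If $s(y)=s(x)$, we apply \ref{absolute}.1. If $s(x)=0$, we apply \ref{szero}.2. In the remaining case the complex is not exact in degree one, by \ref{period}.
\end{proof}

\begin{rem}
\begin{enumerate}
\item Suppose that the conditions of \ref{main} hold, and let a closed relative one-form be given on an open neighbourhood of $y$. Then it has a primitive on a smaller open neighbourhood. Indeed, it has one on a finite \'etale covering of such a neighbourhood, and we take the trace divided by the degree.
\item By \ref{absolute}.2, the exactness of the absolute de Rham complex of $\cS$ on all smooth spaces of dimension at most $d$ is equivalent to the vanishing of $P^j_r$ for $2\le j\le r\le d$. For surfaces only the group $P^2_2$ remains. We do not know whether it is zero. Example \ref{example} shows that its vanishing cannot be deduced from the existence of relative primitives.
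\end{enumerate}
\end{rem}

\end{document}
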